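\documentclass{amsart}
\usepackage{amsfonts}
\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}

\begin{document}

\title{Alternating dilations and isometries of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blecher and Labuschagne's characterization of the complete isometries between approximately unital operator algebras. One dilates alternately to representations of the domain and of the target, and takes a strong limit. No injective envelope, triple envelope or maximal dilation is used. Hamana's theorem on the noncommutative Shilov boundary, on which the earlier proofs rest, becomes a corollary of the argument.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns complete isometries $T : A \rightarrow B$, not necessarily surjective, between operator algebras. Our algebras are {\em approximately unital}: they have a contractive two-sided approximate identity (c.a.i.).

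The commutative model is Holszty\'nski's theorem \cite{Hol}, in the form given for uniform algebras by Matheson \cite{Math}. It says that on a suitable closed subset of the Shilov boundary of $B$, an isometry is a weighted composition operator $f \mapsto \gamma \cdot (f \circ \varphi)$, with $\gamma$ unimodular and $\varphi$ mapping onto the Shilov boundary of $A$. Blecher and Hay \cite{BH} found the analogue for complete isometries between $C^*$-algebras. Blecher and Labuschagne \cite[Theorem 2.2]{BL} extended it to operator algebras, with the $C^*$-envelope $C^*_e(A)$ in place of the Shilov boundary. Informally, their theorem says that in the second dual of a $C^*$-algebra containing $B$, a complete isometry has the form
$$\left[ \begin{array}{cc} u \, \theta(\cdot) & 0 \\ 0 & S(\cdot) \end{array} \right] ,$$
where $u$ is a partial isometry, $\theta$ is a 1-1 *-homomorphism on $C^*_e(A)$, and $S$ is a complete contraction. We prove this result, with all six of its equivalent conditions, as Theorem \ref{main}.

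The difficulty lies in showing that the rule
$$T(a_1) T(a_2)^* T(a_3) \cdots T(a_{2n+1}) \; \mapsto \; a_1 a_2^* a_3 \cdots a_{2n+1} \in C^*_e(A)$$
defines a contractive linear map. In \cite{BL} this comes from Hamana's theorem on triple envelopes \cite{Ham3}, together with the identification of the triple envelope of $A$ in \cite{BShi}. The simplest later proof known to us is that of Blecher and Hay \cite{BH2}, which gives the block diagonal form for unital algebras. It identifies the $C^*$-envelope of the Paulsen system of $A$, and applies Hamana's theorem for operator systems \cite{Ham}. Either way the real work is done by Hamana's theorem, and the proofs of that theorem known to us all construct an extremal object. One route is through a minimal projection or subsystem, rigidity, and the Choi--Effros product \cite{Ham,Kak}; Sinclair \cite{Sin} shortens it by using compact semigroups. The other is through maximal dilations and the unique extension property \cite{DM,DK,FHL}.

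Our observation is that no such object is needed. Dilate a representation of $C^*_e(A)$ to one of the target $C^*$-algebra, dilate that to one of $C^*_e(A)$, and continue, making every choice arbitrarily. On $A$ the resulting sequence converges *-strongly. Its even terms show that the limit comes from a representation of $C^*_e(A)$, and its odd terms show that it comes from a representation of the triple system generated by $T(A)$. Comparing the two gives the rule above.

This is carried out in Section 2. In Section 3 we read off the six conditions, following the plan of \cite{BH,BL} but with direct verifications in place of the lemmas used there. Section 4 is not needed for the main theorem. It shows that the same argument proves Hamana's theorem, so that no difficulty has been hidden in the existence of $C^*_e(A)$.

Limits of chains of dilations are familiar from \cite{DM}. Alternating between two kinds of extension, so that the union of the chain is of both kinds, is an old device in model theory (see \cite{Hod}). We know of no earlier use of it in the present setting, and it is only the proofs here, not the statements, that we put forward as new.

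\vspace{4 mm}

It remains to fix notation and list the background that we use. Ideals are closed, $XY$ is the closed span of the products $xy$, and $q_Y$ is the quotient map by $Y$. We regard a $C^*$-algebra $C$ as a subalgebra of its second dual $C^{\star\star}$. Our one substantial tool is the Haagerup--Paulsen--Wittstock factorization theorem. (For nonunital $C$, apply the cited results to the unitization.)

\begin{theorem} \label{hpw} {\rm \cite[Theorems 8.2 and 8.4]{P}}
Let $X$ be a subspace of a $C^*$-algebra $C$, and let $\varphi : X \rightarrow B(L)$ have $\Vert \varphi \Vert_{cb} = 1$. Then there are a *-homomorphism $\sigma : C \rightarrow B(L')$ and isometries $V, W : L \rightarrow L'$ with $\varphi(x) = V^* \sigma(x) W$ for all $x \in X$.
\end{theorem}

A {\em triple system} is a closed subspace $Z$ of a $C^*$-algebra, or of $B(H,H')$, with $Z Z^* Z \subset Z$. A {\em triple morphism} is a linear map preserving the product $x y^* z$. A {\em triple ideal} is a closed subspace $N \subset Z$ containing $Z Z^* N$ and $N Z^* Z$; in a $C^*$-algebra these are just the two-sided ideals. As with *-homomorphisms, a triple morphism is completely contractive, has closed range, and is completely isometric if it is 1-1. Its kernel $N$ is a triple ideal, and it induces a triple morphism on the quotient triple system $Z/N$. See \cite[Section 8.3]{BLM} for these elementary facts.

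If $X$ is a subspace of $Z$, a triple ideal $N$ is a {\em boundary ideal} for $X$ when $q_N$ is completely isometric on $X$. For unital $A$, all that we use about $C^*_e(A)$ is the following:
\begin{quote}
$(*)$ \ It is a $C^*$-algebra generated by $A$ as a unital subalgebra, and it has no nonzero boundary ideal for $A$.
\end{quote}
This is immediate from the usual universal property, which provides a left inverse for the quotient map by any boundary ideal. For nonunital $A$, as in \cite{BL}, $C^*_e(A)$ is the $C^*$-subalgebra of $C^*_e(A^1)$ generated by $A$. Here $A^1 = A + \mathbb{C} 1$, with $A$ acting nondegenerately on a Hilbert space. A c.a.i.\ $(e_t)$ of $A$ then tends strongly to $1$, so that
\begin{equation} \label{unit}
\Vert [x_{ij}] \Vert = \sup_t \Vert [x_{ij} e_t] \Vert , \qquad [x_{ij}] \in M_n(A^1).
\end{equation}

\section{Alternating dilations.}

\begin{lemma} \label{alt}
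For $k = 0,1$, let $j_k$ be a complete isometry from an operator space $X$ into a $C^*$-algebra $C_k$, and let $Z_k$ be the triple system generated by $j_k(X)$. Then there are Hilbert spaces $H, H'$ and triple morphisms $\alpha_k : Z_k \rightarrow B(H,H')$ such that $\alpha_0 \circ j_0 = \alpha_1 \circ j_1$, and this map is a complete isometry.
\end{lemma}

\begin{proof}
We may assume $X \neq \{0\}$. Read the subscripts of $j_n$ and $C_n$ modulo $2$. Begin with a faithful representation $\sigma_0 : C_0 \rightarrow B(L_0)$. Given a representation $\sigma_n : C_n \rightarrow B(L_n)$ with $\sigma_n \circ j_n$ completely isometric, apply Theorem \ref{hpw} to the map $j_{n+1}(x) \mapsto \sigma_n(j_n(x))$. We get a representation $\sigma_{n+1} : C_{n+1} \rightarrow B(L_{n+1})$ and isometries $V_n, W_n : L_n \rightarrow L_{n+1}$ with
\begin{equation} \label{dil}
\sigma_n(j_n(x)) = V_n^* \, \sigma_{n+1}(j_{n+1}(x)) \, W_n , \qquad x \in X .
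\end{equation}
By (\ref{dil}) the complete contraction $\sigma_{n+1} \circ j_{n+1}$ is again completely isometric, so the construction continues.

Let $H$ be the Hilbert space inductive limit of the $L_n$ along the $W_n$, and let $H'$ be their limit along the $V_n$. Thus there are isometries $w_n : L_n \rightarrow H$ and $v_n : L_n \rightarrow H'$ with $w_n = w_{n+1} W_n$ and $v_n = v_{n+1} V_n$, and the projections $P_n = w_n w_n^*$ and $Q_n = v_n v_n^*$ increase to the identity. Define triple morphisms
$$\tau_n : C_n \rightarrow B(H,H'), \qquad \tau_n(c) = v_n \sigma_n(c) w_n^* .$$
By (\ref{dil}), $\tau_n(j_n(x)) = Q_n \tau_m(j_m(x)) P_n$ whenever $m \geq n$. Hence the bounded sequence $\tau_m(j_m(x))$ has a weak operator limit $\psi(x)$, and
$$\tau_n(j_n(x)) = Q_n \psi(x) P_n .$$
This formula shows that $\psi$ is a complete isometry, since each $\tau_n \circ j_n$ is. It also shows that $\tau_n(j_n(x)) \rightarrow \psi(x)$ *-strongly.

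For $k = 0,1$, consider the set of $c \in C_k$ for which the *-strong limit
$$\alpha_k(c) = \lim_n \tau_{2n+k}(c)$$
exists. It is a norm closed subspace, because the $\tau_n$ are contractions. Products and adjoints are *-strongly continuous on bounded sets, so this subspace is a triple system and $\alpha_k$ is a triple morphism on it. It contains $j_k(X)$, hence $Z_k$, and $\alpha_k \circ j_k = \psi$.
\end{proof}

\begin{proposition} \label{onto}
Let $Y$ be a triple system which is generated by a subspace $X$ and has no nonzero boundary ideal for $X$. Let $T$ be a complete isometry from $X$ into a $C^*$-algebra, and let $Z$ be the triple system generated by $T(X)$. Then there is a surjective triple morphism $\rho : Z \rightarrow Y$ with $\rho(T(x)) = x$ for all $x \in X$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{alt} with $j_0$ the inclusion of $X$ and $j_1 = T$. Since $\alpha_0$ is completely isometric on $X$ and factors completely contractively through $Y/\mathrm{Ker}\, \alpha_0$, its kernel is a boundary ideal. So $\alpha_0$ is 1-1. The ranges of $\alpha_0$ and $\alpha_1$ both equal the triple system generated by $\alpha_0(X) = \alpha_1(T(X))$. Put $\rho = \alpha_0^{-1} \circ \alpha_1$.
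\end{proof}

The next lemma is immediate from $(*)$ when $A$ is unital. The remaining case is a standard exercise with approximate identities (compare \cite[Lemma 2.1.7]{BLM}).

\begin{lemma} \label{cai}
If $A$ is an approximately unital operator algebra, then $E = C^*_e(A)$ is generated by $A$ as a triple system, and has no nonzero boundary ideal for $A$.
\end{lemma}

\begin{proof}
Let $(e_t)$ be a c.a.i.\ for $A$. For $a \in A$ we have
$$\Vert a - e_t^* a \Vert^2 \leq \Vert a^* (2 - e_t - e_t^*) a \Vert \leq 2 \Vert a \Vert \, \Vert a - e_t a \Vert \rightarrow 0 ,$$
and likewise $a e_t^* \rightarrow a$. So $(e_t)$ and $(e_t^*)$ are approximate identities for $E$. The formulae $xy = \lim x e_t^* y$ and $x^* = \lim e_t x^* e_t$ now show that the triple system generated by $A$ is a $C^*$-algebra, and hence equals $E$.

Suppose that $A$ is nonunital and that $I \subset E$ is a boundary ideal for $A$. Then $I$ is an ideal of $C^*_e(A^1) = E + \mathbb{C} 1$, and by (\ref{unit})
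$$\Vert [x_{ij}] \Vert = \sup_t \Vert [q_I(x_{ij}) q_I(e_t)] \Vert \leq \Vert [q_I(x_{ij})] \Vert , \qquad [x_{ij}] \in M_n(A^1).$$
Thus $I$ is a boundary ideal for $A^1$, and $I = \{0\}$ by $(*)$.
\end{proof}

\section{The Banach-Stone theorem for nonsurjective maps.}

The statement uses some vocabulary from \cite{BH}. Let $C$ be a $C^*$-algebra. A {\em reducing $\wedge$-compression} of a map $T$ into $C$ is a map of the form $T(\cdot) e = f T(\cdot) = f T(\cdot) e$, where $e, f \in C^{\star\star}$ are projections.

A left ideal $J$ and a right ideal $K$ of $C$ have {\em support projections} $p$ and $q$, defined by $J^{\perp\perp} = C^{\star\star} p$ and $K^{\perp\perp} = q C^{\star\star}$. One makes the canonical identifications
$$C/J = \{ c(1-p) : c \in C \}, \qquad C/(J+K) = \{ (1-q) c (1-p) : c \in C \},$$
and similarly for $C/K$. All products of elements of these quotients are taken in $C^{\star\star}$. A {\em partial triple morphism} into $C/(J+K)$ is a map into this space which is a triple morphism into $C^{\star\star}$. The $C^*$-algebra $M_{00}(C/(J+J^*))$ consists of the $b \in C/(J+J^*)$ with $(C/J) b \subset C/J$ and $b (C/J^*) \subset C/J^*$. Such elements multiply $C/(J+J^*)$ into itself on both sides. An element $u \in C/J$ is a {\em partial isometry} of $C/J$ if $u^* u$ is a projection with this last property.

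\begin{theorem} \label{main} {\rm (Blecher-Labuschagne)}
Let $A$ and $B$ be approximately unital operator algebras, with $B$ a subalgebra of a $C^*$-algebra $C$. For a linear complete contraction $T : A \rightarrow B$, conditions {\rm (i)-(iv)} are equivalent.
\begin{itemize}
\item [(i)] $T$ is completely isometric.
\item [(ii)] For some left ideal $J$ and right ideal $K$ of $C$, the map $q_{J+K} \circ T$ extends to a 1-1 partial triple morphism $C^*_e(A) \rightarrow C/(J+K)$.
\item [(iii)] Some reducing $\wedge$-compression of $T$ extends to a 1-1 triple morphism $C^*_e(A) \rightarrow C^{\star\star}$.
\item [(iv)] For some projection $p \in C^{\star\star}$, partial isometry $u \in C^{\star\star}(1-p)$, and 1-1 *-homomorphism $\theta : C^*_e(A) \rightarrow (1-p) C^{\star\star} (1-p)$, we have
$$T(a)(1-p) = u \theta(a) \quad \mbox{and} \quad u^* u \theta(a) = \theta(a), \qquad a \in A .$$
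\end{itemize}
When $A$ is unital, the next two conditions may be added to the list.
\begin{itemize}
\item [(v)] For some left ideal $J$ of $C$, partial isometry $u$ of $C/J$ lying in $q_J(B)$, and 1-1 *-homomorphism $\pi : C^*_e(A) \rightarrow M_{00}(C/(J+J^*))$, we have
$$q_J(T(a)) = u \pi(a) \quad \mbox{and} \quad \pi(a) = u^* q_J(T(a)), \qquad a \in A .$$
\item [(vi)] For some $C^*$-subalgebra $D \supset T(A)^* T(A)$ of $C$, two-sided ideal $I$ of $D$, and *-isomorphism $\pi$ of $C^*_e(A)$ onto $D/I$, we have
$$q_N(T(a)) = U \pi(a), \qquad a \in A ,$$
where $Z = T(A) D$, $N = ZI$, and $U$ is a unitary of the triple system $Z/N$.
\end{itemize}
In {\rm (v)} and {\rm (vi)} one can choose $u = q_J(T(1))$ and $U = q_N(T(1))$.
\end{theorem}

In (vi), $Z/N$ is a right $D/I$-module with inner product $(y+N)^*(z+N) = y^* z + I$. That $U$ is unitary means that $U U^*$ acts as the identity on $Z/N$, and that $U^* U$ is the identity of $D/I$; see the remark after the proof.

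\begin{proof}
Write $E = C^*_e(A)$. Each of (ii)-(v) provides contractions $e, f \in C^{\star\star}$ such that $f T(\cdot) e$ is the restriction of a 1-1 triple morphism on $E$. This map is completely isometric, and hence so is $T$. Under (vi) we have $q_I(T(a)^* T(b)) = \pi(a^* b)$ for $a, b \in A$, so the $C^*$-identity gives $\Vert [T(a_{ij})] \Vert^2 \geq \Vert [a_{ij}] \Vert^2$. Thus every condition implies (i).

Assume (i), and let $Z \subset C$ be the triple system generated by $T(A)$. By \ref{onto} and \ref{cai} there is a surjective triple morphism $\rho : Z \rightarrow E$ with $\rho(T(a)) = a$. Let $N = \mathrm{Ker}\, \rho$, and let $p$ and $q$ be the support projections of $J = CN$ and $K = NC$. Equivalently, $p$ is the supremum of the right supports of the elements of $N$, and $q$ is the supremum of their left supports. We claim that for $z \in Z$,
\begin{equation} \label{red}
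z p = q z, \qquad \mbox{and} \qquad z(1-p) = 0 \; \Longleftrightarrow \; z \in N .
\end{equation}
If $n \in N$ then $n n^* z \in N$, so $n n^* z (1-p) = 0$, and therefore $n^* z (1-p) = 0$. Thus $q z (1-p) = 0$. In the same way $z n^* n \in N$ gives $(1-q) z p = 0$, and so $zp = qzp = qz$. Next, $N(1-p) = \{0\}$ by definition. Conversely, if $z(1-p) = 0$ then $z \in C \cap J^{\perp\perp} = J$. A c.a.i.\ $(f_s)$ of the $C^*$-algebra $N^* N$ is a right approximate identity for $N$, and hence for $J$. So $z = \lim z f_s \in N$. This proves (\ref{red}).

By (\ref{red}), $p$ commutes with $Z^* Z$, and $z \mapsto z(1-p)$ is a triple morphism with the same kernel as $\rho$. Hence
$$\tau(\rho(z)) = z(1-p) = (1-q) z = (1-q) z (1-p)$$
defines a 1-1 triple morphism $\tau : E \rightarrow C^{\star\star}$ with values in $C/(J+K)$. Taking $z = T(a)$ gives (ii) and (iii).

The weak* continuous extension of $\tau$ to $E^{\star\star}$ maps into $C^{\star\star}(1-p)$, and is a triple morphism by separate weak* continuity of the product. Let $u$ be its value at $1$. Then $u u^* u = u$, and for $x, y \in E$,
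$$u u^* \tau(x) = \tau(x) = \tau(x) u^* u, \qquad \tau(xy) = \tau(x) u^* \tau(y), \qquad \tau(x^*) = u \tau(x)^* u .$$
So $\theta = u^* \tau(\cdot)$ is a *-homomorphism into $(1-p) C^{\star\star} (1-p)$ with $u \theta = \tau$ and $u^* u \theta = \theta$. It is 1-1 because $\tau$ is. This is (iv).

Now let $A$ be unital, and put $v = T(1)$, so that $u = v(1-p) = q_J(T(1))$. For $z \in Z$,
\begin{equation} \label{th}
\theta(\rho(z)) = d(1-p), \qquad \mbox{where } d = v^* z \in C \mbox{ commutes with } p .
\end{equation}
For $c \in C$ we therefore have $c(1-p) \, \theta(\rho(z)) = cd(1-p)$ and $\theta(\rho(z)) \, (1-p) c = (1-p) dc$. So $\theta$ maps into $M_{00}(C/(J+J^*))$. Since $u^* u = \theta(1)$, condition (v) holds with $\pi = \theta$.

For (vi) put $D = Z^* Z$. The space $T(A) D \subset Z$ contains every odd product $T(a_1) T(a_2)^* \cdots T(a_{2n+1})$ (for $n = 0$ use a c.a.i.\ of $D$), and so it equals $Z$. The *-homomorphism $d \mapsto d(1-p)$ on $D$ sends $y^* z$ to
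$$\tau(\rho(y))^* \tau(\rho(z)) = \theta(\rho(y)^* \rho(z)),$$
so its range is $\theta(E)$. Let $I$ be its kernel. By (\ref{th}), the resulting *-isomorphism $\pi : E \rightarrow D/I$ is given by $\pi(\rho(z)) = v^* z + I$. We have $ZI \subset N$ by (\ref{red}), and $N \subset ZI$ because $f_s \in I$. Finally, let $U = v + N$. Then $U^* U = \pi(1)$, and $U U^*$ acts as the identity since $\rho(v v^* z) = \rho(z)$. In particular $U \pi(a) = v v^* T(a) + N = q_N(T(a))$.
\end{proof}

{\bf Remark:} In (vi), $D/I$ has to be understood as the right $C^*$-algebra of $Z/N$, as it is in our definition of `unitary'. If one asked only that $U^* U$ act as the identity on $Z/N$, then $T(s,t) = (s,0)$ on $\mathbb{C}^2$ would satisfy (vi), with $D = \mathbb{C}^2$, $I = \{0\}$ and $U = (1,0)$.

\section{Existence of the noncommutative Shilov boundary.}

We used only property $(*)$ of the $C^*$-envelope. An algebra with that property is supplied by a routine application of Zorn's lemma, and Proposition \ref{onto} then yields the universal property.

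\begin{corollary} {\rm (Hamana \cite{Ham,Ham3})}
Every operator space $X$ has a triple envelope: it embeds completely isometrically in a triple system $Y$, which it generates, so that the conclusion of \ref{onto} holds for every complete isometry $T$ on $X$. If $X$ is unital, then $Y$ may be taken to be a $C^*$-algebra with the same identity, and $\rho$ is a *-homomorphism whenever $T$ is unital.
\end{corollary}

\begin{proof}
Embed $X$ in a $C^*$-algebra, unitally if $X$ is unital, and let $Y_0$ be the triple system that it generates. Let $(M_i)$ be a chain of boundary ideals of $Y_0$, with closed union $M$. For $x \in M_n(X)$,
$$\mathrm{dist}(x, M_n(M)) = \inf_i \mathrm{dist}(x, M_n(M_i)) = \Vert x \Vert ,$$
so $M$ is a boundary ideal. Hence there is a maximal boundary ideal. The quotient $Y$ of $Y_0$ by this ideal has no nonzero boundary ideal, and \ref{onto} applies. For the last assertion, a triple system containing the identity is a $C^*$-algebra, and a unital triple morphism between $C^*$-algebras is a *-homomorphism.
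\end{proof}

\end{document}
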